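\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand\pa{\partial}
\newcommand\bbA{\mathbb A}
\newcommand\bbB{\mathbb B}
\newcommand\bbD{\mathbb D}
\newcommand\bbR{\mathbb R}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cP{\mathcal P}
\newcommand\tX{\widetilde X}
\newcommand\teth{\widetilde{\eth}}
\newcommand\teta{\widetilde{\eta}}
\newcommand\hA{\widehat A}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The index formula for foliated boundaries]
{A direct proof of the index formula on manifolds with foliated boundaries}
\author{Claude}
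\date{Autonomous unpublished manuscript}

\begin{abstract}
Rochon computed the index of Fredholm perturbations of Dirac-type operators on a manifold whose boundary is foliated by a finite quotient of a fibration. We derive his formula, in full generality, from the Atiyah-Patodi-Singer theorem. The proof uses neither the foliated cusp and adiabatic calculi nor the index theorem for fibred boundaries. One $L^2$ estimate reduces the problem to a cylindrical end. The adiabatic limit of the perturbed eta invariant is then computed from a finite Volterra expansion, with polynomial extrapolation replacing the small time analysis of Bismut and Cheeger.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let $X$ be a compact oriented manifold of even dimension. Suppose that its boundary is the quotient of the total space of a fibration $\Phi:\pa\tX\to Y$ by a finite group $\Gamma$, so that the fibres project to the leaves of a foliation $\cF$. Give the interior of $X$ a metric $g_{\cF}$ which lifts near the boundary to
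\[
 \frac{dx^2}{x^4}+\frac{\Phi^*h}{x^2}+\kappa .
\]
A Dirac-type operator $\eth^+$ for this metric induces a family $\teth_0$ on the fibres of $\Phi$. A suitable invertible perturbation $\teth_0+A$ of this family gives a Fredholm perturbation $\eth^++Q$, and the index theorem of Rochon \cite[Theorem~8.4]{Rochon} asserts that
\[
 \Ind(\eth^++Q)=\int_X\hA(X,g_{\cF})\Ch'(\cE)
 -\frac1{|\Gamma|}\int_Y\hA(Y,h)\,\widehat\eta(\teth_0+A)+\frac{\rho_A}2 .
\]

For $\Gamma$ trivial and $A=0$, Moroianu \cite{Moroianu} deduced this formula from the thesis of Vaillant \cite{Vaillant}. Leichtnam, Mazzeo and Piazza \cite{LMP} obtained it by deforming the end to a cylinder with the adiabatic calculus of Melrose and Rochon \cite{MR}, and then applying the theorem of Bismut and Cheeger \cite{BC}. Albin and Rochon \cite{AR} included perturbations by extending Vaillant's heat kernel construction. The proof in \cite{Rochon} follows the outline of \cite{LMP}. It combines an extension of the calculus of Mazzeo and Melrose \cite{MM}, the adiabatic calculus, curvature estimates for a degenerating family of metrics, and the theorem of \cite{AR}, from which the adiabatic limit of the perturbed eta invariant is deduced. Perturbed adiabatic limits have also been studied by Bunke \cite[\S4.6]{Bunke}, who adapts the proof in \cite{BC}, and by Liu \cite{Liu}. For related results on foliated boundaries and Seifert fibrations, see Zerouali \cite{Zerouali} and Goette \cite{Goette}.

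We keep the outline of \cite{LMP} and \cite{Rochon}, but prove each step directly. We quote the Atiyah-Patodi-Singer theorem \cite{APS,MP}, the regularity of the eta integrand for a fixed metric \cite{BF}, and standard material on heat kernels and superconnections \cite{BGV}. The index theorem of \cite{AR} and the adiabatic limit theorem of \cite{BC} are not used.

The change of metric is handled by one estimate, proved by IMS localization as in \cite{Simon}. Stokes' theorem then takes the place of the curvature estimates; a similar vanishing of a Chern-Simons term appears in \cite{DW,Zerouali}. The main simplification concerns the adiabatic limit. The usual difficulty is to show that the eta integrand stays bounded for small times, uniformly in the adiabatic parameter $\delta$, although the volume grows like $\delta^{-\dim Y}$. We avoid this question. Up to a negligible error, the contribution of the time interval $[0,u_0]$ is a polynomial in $u_0$ vanishing at $0$, so a finite linear combination of values of $u_0$ eliminates it. For the remaining times a crude form of Getzler's power counting \cite{Getzler} is enough. Deforming the contour of a closed one-form and cutting the time integral at a power of $\delta$ are familiar from \cite{BB} and \cite{Dai}. The elimination is Richardson extrapolation, which we have not seen used for this purpose.

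The notation is fixed in \S\ref{setup}. In \S\ref{cyl} we pass to a cylindrical end. The index formula is proved in \S\ref{index}, using the adiabatic limit computed in \S\ref{adiabatic}.

\section{Dirac-type operators on manifolds with foliated boundaries}\label{setup}

Let $X$ be compact, oriented and even dimensional, with boundary defining function $x$. Our hypotheses are those of \cite[\S8]{Rochon}.

\begin{assumption}\label{a1}
We have $\pa X=\pa\tX/\Gamma$, where the finite group $\Gamma$ acts freely on the closed manifold $\pa\tX$. There is a $\Gamma$-equivariant fibration $\Phi:\pa\tX\to Y$ with oriented base and oriented fibres $Z_y$, and $\Gamma$ preserves the orientations. The action on $Y$ is otherwise arbitrary.
\end{assumption}

Set $n=\dim Y$ and $r=1/x$. We identify objects on a collar of $\pa X$ with $\Gamma$-invariant objects on its cover. There the metric is
\[
 g_{\cF}=dr^2+r^2\Phi^*h(x)+\kappa(x).
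\]
Here $h$ is a metric on $Y$ and $\kappa$ is a metric on the fibres, extended by zero on an invariant horizontal distribution. Both are smooth up to $x=0$. By rescaling horizontal vectors, we identify the tangent bundle over the collar with
\begin{equation}\label{bundle}
 \bbR\oplus\Phi^*TY\oplus T(\pa\tX/Y),
\end{equation}
with metric $1\oplus h\oplus\kappa$. This extends it to the boundary.

Let $\cE=\cE^+\oplus\cE^-$ be a Hermitian Clifford module for the extended bundle, with a unitary Clifford connection and Dirac operator $\eth$. Locally, $\cE$ is the spinor bundle twisted by a graded bundle with a connection smooth up to $\pa X$, whose Chern character form is $\Ch'(\cE)$. When we change the metric, we keep this twisting connection. On the collar, identify $\cE^-$ with $\cE^+$ through Clifford multiplication by $-dx/x^2$, and let $\cE_0=\cE^+|_{\pa\tX}$. If $D_\delta$ is the Dirac operator on $\cE_0$ for the metric
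\[
 g_\delta=\delta^{-2}\Phi^*h(0)+\kappa(0),\qquad 0<\delta\le1,
\]
then $\eth^+=-\pa_r+D_{1/r}+O(1/r)$, the error being a first order operator.

Let $e^1,\dots,e^n$ be a local oriented orthonormal coframe for $h=h(0)$, acting on $\cE_0$ by $c^1,\dots,c^n$, with $(c^\alpha)^2=-1$. Call an operator \textbf{even} if it commutes with all the $c^\alpha$, and \textbf{odd} if it anticommutes with them. The family $\teth_0$ of Dirac operators on the fibres is odd.

\begin{assumption}\label{a2}
We are given a smooth $\Gamma$-invariant family $A$ of odd self-adjoint smoothing operators on the fibres such that $\teth_0+A$ is invertible.
\end{assumption}

For $y\in Y$, trivialize $\Phi$ and $\cE_0$ by parallel transport over the geodesics from $y$, so that the $c^\alpha$ are constant. Let $v$ be the normal coordinates at $y$ divided by $\delta$. This gives a chart for $(\pa\tX,g_\delta)$ with values in $\bbR^n\times Z_y$. On the collar, near $\{r_1\}\times Z_y$, take $\delta=1/r_1$ and add the coordinate $v_0=r_1-r$. As $\delta\to0$, the metric and the Dirac operator converge in these charts to those of the product of a Euclidean space with $Z_y$. The convergence is uniform in $y$ and for bounded $v$.

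\begin{definition}\label{quant}
Let $\rho$ be a real invariant Schwartz function on $T^*Y\times\bbR$, equal to $1$ on the zero section, with fibrewise inverse Fourier transform $\check\rho_y$. An invariant operator $Q$ with smooth kernel supported in the collar \textbf{quantizes} $\rho A$ if
\begin{itemize}
\item[(a)] $|Q(p,q)|\le C_k(1+d(p,q))^{-k}$ for all $k$, where $d$ is the Riemannian distance;
\item[(b)] in the charts above, $Q(v,z,v',z')-\check\rho_y(v-v')A_y(z,z')\to0$ as $\delta\to0$, uniformly in $y$ and for bounded $v,v'$.
\end{itemize}
A smooth family $Q_\delta$ of invariant self-adjoint smoothing operators on $(\pa\tX,g_\delta)$ quantizes $\rho A$ if the same holds, with $C_k$ independent of $\delta$ and with $\rho$ restricted to $T^*Y\times\{0\}$.
\end{definition}

Fix such operators $Q$ and $Q_\delta$. In \cite{Rochon}, $Q$ is a $\Phi$-operator of order $-\infty$ with normal operator $\rho A$, and $Q_\delta$ is the boundary operator $\widehat N_{\mathrm{cu}}(\widetilde Q(\delta))(0)$ of its adiabatic extension. These satisfy Definition~\ref{quant}: condition (a) expresses the vanishing of their kernels to infinite order at the boundary faces other than the front face, and (b) gives their value on the front face.

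By Lemma~\ref{estimate} below, $D_\delta+Q_\delta$ is invertible for small $\delta$. Let $\teta(\delta)$ and $\eta(\delta)$ be its eta invariants on $\pa\tX$ and on $\pa X$. The \textbf{rho invariant} is
\begin{equation}\label{rho}
 \rho_A=\frac{\teta(\delta)}{|\Gamma|}-\eta(\delta).
\end{equation}
It is independent of the small parameter $\delta$, since the variation of the eta invariant along an invertible family is local.

It remains to recall the eta form. We use forms $a=\sum_Ie^Ia_I$ on $Y$ whose coefficients are operators on the fibres. The $e^\alpha$ anticommute with odd operators, and the parity of a form means its total parity. Put
\[
 c_\delta(a)=\sum_I\delta^{|I|}c^Ia_I,\qquad
 \tau(a)=\sum_Ie^I\Tr(c^1\cdots c^na_I).
\]
Locally, $\cE_0$ is the tensor product of the spinor bundle of $Y$ with a Clifford module for the fibres. Let $\bbA=\teth_0+\nabla+T$ be the Bismut superconnection of the latter, where $T$ is its two-form part. With $\nabla$ coupled to the spin connection of $Y$, the Koszul formula gives \cite[\S4]{BC}, \cite[Theorem~10.19]{BGV}
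\begin{equation}\label{Ddelta}
 D_\delta=c_\delta(\bbA):=\teth_0+\delta\sum_\alpha c^\alpha\nabla_\alpha+c_\delta(T).
\end{equation}
Choose a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $0$ near $0$ and to $1$ near infinity. Let $\Omega$ be the curvature of $(Y,h)$ and $j(\Omega)=\det^{1/2}\bigl(\frac{\Omega/2}{\sinh(\Omega/2)}\bigr)$. Set
\begin{equation}\label{psi}
\begin{gathered}
 \bbA_u=u\bigl(\teth_0+\chi(u)A\bigr)+\nabla+u^{-1}T,\\
 \psi(u)=\frac{(4\pi)^{-n/2}}{\sqrt\pi}\int_Yj(\Omega)\,
 \tau\bigl(\pa_u\bbA_u\,e^{-\bbA_u^2}\bigr).
\end{gathered}
\end{equation}
The definition of the eta form \cite{BC,MP,AR} amounts to the absolutely convergent integral
\begin{equation}\label{etaform}
 \int_Y\hA(Y,h)\,\widehat\eta(\teth_0+A)=\int_0^\infty\psi(u)\,du .
\end{equation}
To compare constants, note that $i^{\lceil n/2\rceil}c^1\cdots c^n$ is the chirality operator and that the spinors of $Y$ have dimension $2^{\lfloor n/2\rfloor}$. Hence $\pi^{-1/2}(4\pi)^{-n/2}\tau$ is the usual $\pi^{-1/2}(2\pi i)^{-n/2}\Tr^{\mathrm{even}}$ for $n$ even, and $(2\pi i)^{-(n+1)/2}\operatorname{Str}$ for $n$ odd. As in \cite{Rochon}, the powers of $2\pi i$ are absorbed in $\hA$, $\Ch'$ and $\widehat\eta$.

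\section{Deformation to a cylindrical end}\label{cyl}

Choose smooth functions $f,\xi$ on $(0,\infty)$ with $f(s)=s$ and $\xi(s)=1/s$ for $s\le1$, with $f=1$ and $\xi=0$ for $s\ge2$, and with $f\ge1$ and $0\le\xi\le1$ in between. For large $R$, replace $g_{\cF}$ on the collar by
\[
 g^R=dr^2+R^2f(r/R)^2\,\Phi^*h(x_R)+\kappa(x_R),\qquad x_R=\xi(r/R)/R.
\]
Pull back the Clifford module and its twisting connection by $r\mapsto x_R$. The resulting Dirac operator $\eth_R^+$ equals $\eth^+$ for $r\le R$ and $-\pa_r+D_{1/R}$ for $r\ge2R$. For $g^R$ we use the charts of \S\ref{setup} with $\delta^{-1}=Rf(r_1/R)\ge\min(r_1,R)$, and the convergence stated there still holds. We let $A$ act on $X$ by multiplying it by a cutoff function of $r$ equal to $1$ near infinity.

\begin{lemma}\label{estimate}
There are constants $C$ and $r_0$ such that $\|w\|_{H^1}\le C\|Pw\|$ in each of the following cases, where $s\in[0,1]$ and $\|\cdot\|$ is the $L^2$ norm:
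\begin{itemize}
\item[(i)] $P$ is $\eth^++(1-s)Q+sA$ or its adjoint, and $w$ is supported in $r\ge r_0$;
\item[(ii)] $P$ is $\eth_R^++A$ or its adjoint, $R\ge r_0$, and $w$ is supported in $r\ge r_0$;
\item[(iii)] $P=D_\delta+(1-s)Q_\delta+sA$ on $\pa\tX$, and $\delta\le1/r_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We work on the cover. In the charts, $P$ converges to a translation invariant operator $P_y$ with Fourier transform
\[
 \pm i\zeta_0+i\sum_{\alpha=1}^n\zeta_\alpha c^\alpha+B(\zeta),\qquad
 B(\zeta)=\teth_0+\bigl(s+(1-s)\rho(\zeta)\bigr)A .
\]
Here $s=1$ in (ii) and $\zeta_0=0$ in (iii). Since $B(\zeta)$ is odd and self-adjoint, the product of this operator with its adjoint is $|\zeta|^2+B(\zeta)^2$. Moreover, $B(\zeta)$ is invertible near $\zeta=0$. With the elliptic estimate on $Z_y$, this gives $\|w\|_{H^1}\le C_0\|P_yw\|$, uniformly in $y$ and $s$.

By the base we mean the product of a half-line with $Y$ in (i) and (ii), and $Y$ in (iii), with the metric induced by the one under consideration. Suppose $w$ is supported over a ball of radius $L$ in the base. Over the concentric ball of radius $2L$, we have $Pw=P_yw+o(1)\|w\|_{H^1}$ as $r_0\to\infty$ with $L$ fixed. Outside it, $P_yw$ has norm $O(L^{-1})\|w\|$, because $\check\rho_y$ decays rapidly. Taking $L$ large and then $r_0$ large, we get
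\begin{equation}\label{local}
 \|w\|_{H^1}\le2C_0\|Pw\|.
\end{equation}

For general $w$, take a maximal $L/2$-separated set of points $b_i$ in the projection of its support to the base. Put $\beta_i=(2-2d(\cdot,b_i)/L)_+$ and $\phi_i=\beta_i/\max\bigl(1,(\sum_k\beta_k^2)^{1/2}\bigr)$. Each $\phi_i$ is supported in a ball of radius $L$. We have $\sum\phi_i^2\le1$, with equality on the support of $w$. For $r_0$ large the base is nearly Euclidean at scale $L$, so the number of overlapping balls is bounded independently of $L$. Hence the $\ell^2$-valued function $(\phi_i)$ has Lipschitz constant $O(L^{-1})$. The $\phi_i$ commute with $A$. Schur's test, with (a) and the polynomial growth of volume, controls their commutators with $Q$ and $Q_\delta$. Thus $\sum_i\|[P,\phi_i]w\|^2\le C_1L^{-2}\|w\|^2$, with $C_1$ independent of $L$. By \eqref{local},
\[
 \|w\|_{H^1}^2\le\sum_i\|\phi_iw\|_{H^1}^2
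 \le8C_0^2\bigl(\|Pw\|^2+C_1L^{-2}\|w\|^2\bigr).
\]
For $L$ large, the last term is absorbed by the left side.
\end{proof}

We use the Atiyah-Patodi-Singer theorem in the following form. Suppose the geometry is a product on a cylindrical end, where the Dirac operator is $-\pa_r+D$. Let $K$ be a self-adjoint smoothing operator on the cross-section with $D+K$ invertible. Then adding $K$ far out on the end gives a Fredholm operator of index
\begin{equation}\label{APS}
 \int_X\hA\,\Ch'(\cE)-\tfrac12\eta(D+K).
\end{equation}
This follows from \cite{APS}, since the index and the formula both change by the spectral flow as $K$ varies. It is also the case of \cite{MP} in which the parameter space is a point.

\begin{proposition}\label{reduction}
The operator $\eth^++Q:H^1\to L^2$ is Fredholm, and for all large $R$,
\[
 \Ind(\eth^++Q)=\int_X\hA(X,g^R)\Ch'(\cE)-\tfrac12\eta(1/R).
\]
\end{proposition}
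\begin{proof}
Let $P$ be as in (i), and let $\phi$ be a function of $r$ supported in $r\ge r_0$ and equal to $1$ near infinity. Apply the lemma to $\phi w$ and the interior elliptic estimate to $(1-\phi)w$. By Rellich's theorem and (a), the error terms are compact in $w\in H^1$. So $P$ has closed range and finite dimensional kernel. The same holds for its adjoint, whose domain is $H^1$ because the metric is complete with bounded curvature. The operators in (i) therefore form a continuous Fredholm family, and $\Ind(\eth^++Q)=\Ind(\eth^++A)$.

Let $\cP$ and $\cP_R$ be the self-adjoint operators on $\cE$ that exchange $\cE^\pm$ and restrict to $\eth^++A$ and $\eth_R^++A$ on $\cE^+$. Let $k_\pm$ be the dimension of the kernel of $\cP$ on $\cE^\pm$. Fix $0<\lambda<1/C$ below the nonzero spectrum of $|\cP|$. Choose functions of $r$ with $\phi_1^2+\phi_2^2=1$ and $|d\phi_i|=O(1/R)$, where $\phi_1=1$ for $r\le R/2$ and $\phi_1=0$ for $r\ge R$. Then
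\[
 \|\cP_Rw\|^2=\|\cP\phi_1w\|^2+\|\cP_R\phi_2w\|^2+O(R^{-2})\|w\|^2 .
\]
By (ii), this is at least $(\lambda^2-o(1))\|w\|^2$ when $\phi_1w\perp\ker\cP$, a condition of codimension at most $k_\pm$ on sections of $\cE^\pm$. On the other hand, $\|\cP_Rw\|=o(1)\|w\|$ for $w\in\phi_1\ker\cP$. By the min-max principle, for large $R$ the spectrum of $\cP_R^2$ on $\cE^\pm$ in $[0,\lambda^2/2]$ consists of exactly $k_\pm$ eigenvalues. The nonzero ones are paired by $\cP_R$, so $\Ind(\eth_R^++A)=k_+-k_-=\Ind(\eth^++A)$.

Finally, deform $A$ linearly to $Q_{1/R}$ far out on the cylinder. The operator on the cross-section stays invertible by (iii), so the index does not change. Now apply \eqref{APS}.
\end{proof}

\section{The index theorem}\label{index}

\begin{theorem}[Rochon]\label{main}
Under Assumptions~\ref{a1} and~\ref{a2}, the operator $\eth^++Q$ is Fredholm and
\[
 \Ind(\eth^++Q)=\int_X\hA(X,g_{\cF})\Ch'(\cE)
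 -\frac1{|\Gamma|}\int_Y\hA(Y,h)\,\widehat\eta(\teth_0+A)+\frac{\rho_A}2 .
\]
\end{theorem}
\begin{proof}
By Proposition~\ref{reduction} and \eqref{rho}, the index equals
\[
 \int_X\hA(X,g^R)\Ch'(\cE)-\frac{\teta(1/R)}{2|\Gamma|}+\frac{\rho_A}2
\]
for all large $R$. Let $R\to\infty$, and use Lemma~\ref{interior} and Theorem~\ref{limit} below.
\end{proof}

\begin{lemma}\label{interior}
As $R\to\infty$, we have $\int_X\hA(X,g^R)\Ch'(\cE)\to\int_X\hA(X,g_{\cF})\Ch'(\cE)$.
\end{lemma}
\begin{proof}
On the bundle \eqref{bundle} over $\pa\tX$, let $\nabla^0$ be the sum of the trivial connection, the pull-back of the Levi-Civita connection of $Y$, and the vertical connection. Let $e_0$ be the unit section of the first summand. Define a one-form $\theta$ on $Y$, with values in the endomorphisms of $\bbR\oplus TY$, by $\theta(\zeta)e_0=\zeta$ and $\theta(\zeta)\zeta'=-h(\zeta,\zeta')e_0$. On a slice $\{r\}\times\pa\tX$ with $R\le r\le2R$, the Levi-Civita connection of $g^R$ pulls back to
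\begin{equation}\label{slice}
 \nabla^0+f'(r/R)\,\theta+O(1/R)
\end{equation}
in the $C^\infty$ topology. Indeed, the second fundamental form of the slice is $f'\theta+O(1/R)$. In the Koszul formula for the slice itself, the second fundamental form and the curvature of the fibration come with a factor $(Rf)^{-1}$ or $(Rf)^{-2}$. The same computation shows that the connection of $g_{\cF}$ on \eqref{bundle} is smooth up to $x=0$, so the limiting integral converges.

The two integrands agree for $r\le R$, and the first vanishes for $r\ge2R$. It suffices to show that its integral over $[R,2R]\times\pa\tX$ tends to zero. By Stokes' theorem, this integral depends only on the pull-backs of the connections to the two boundary slices, and it does so continuously. By \eqref{slice}, it therefore converges, up to sign, to the integral over $[0,1]_\sigma\times\pa\tX$ for the connection $\nabla^0+\sigma\theta$ and a twisting connection independent of $\sigma$.

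Since $Y$ has no torsion, the curvature of this connection on $\bbR\oplus TY$ is $d\sigma\wedge\theta+\Omega+\sigma^2\theta^2$. Here $\theta$ is off-diagonal and $\Omega+\sigma^2\theta^2$ is block diagonal. Traces of powers of the curvature thus have no $d\sigma$ component, and the integral vanishes.
\end{proof}

\section{The adiabatic limit of the eta invariant}\label{adiabatic}

In this section we work on $\pa\tX$. The letters $C$ and $N$ denote constants independent of $\delta$. The metrics $g_\delta$ have uniformly bounded geometry and volume $O(\delta^{-n})$, and $A$ is uniformly bounded on their Sobolev spaces $H^m$, $m\in\mathbb Z$. Let $P=D_\delta+sA$ with $s\in[0,1]$. By elliptic regularity and the spectral theorem,
\begin{equation}\label{sobolev}
 \|e^{-tP^2}\|_{H^m\to H^m}\le C,\qquad
 \|e^{-tP^2}\|_{H^m\to H^{m'}}\le C(t+t^{-1})^N ,
\end{equation}
with constants depending only on $m$ and $m'$. We first compute the limit at a fixed time, allowing a polynomial loss in $t$ and $t^{-1}$.

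\begin{lemma}\label{fixedtime}
Let $\bbB=\bbA+sA$, so that $P=c_\delta(\bbB)$, and let $F$ range over a bounded set of linear combinations of $\teth_0$, $A$ and $T$. Then for all $t>0$,
\[
 \Bigl|\Tr\bigl(c_\delta(F)e^{-tP^2}\bigr)
 -(4\pi t)^{-n/2}\int_Yj(t\Omega)\,\tau\bigl(Fe^{-t\bbB^2}\bigr)\Bigr|
 \le C\delta\,(t+t^{-1})^N .
\]
\end{lemma}
\begin{proof}
Fix $y$ and use the chart $\bbR^n\times Z_y$. Consider differential operators of order at most two whose coefficients may include smoothing operators on $Z_y$. Call such an operator \textbf{tame} if the coefficients and all their derivatives are bounded by powers of $1+|v|$, uniformly in $\delta$, $y$ and $s$.

By the Lichnerowicz formula, $P^2$ is the sum of $\delta^2\nabla^*\nabla$, of $c_\delta(\bbB^2)$, and of terms in which a Clifford index is repeated. These last terms have lost two Clifford factors and contain at most one horizontal derivative. They are therefore of the form $\delta c_\delta(a)$, with $a$ an even form with tame coefficients. Up to a term of the same kind, $\delta\nabla_\alpha$ equals $\pa_{v_\alpha}+\frac14\sum_\beta c_\delta(\Omega_{\alpha\beta})v_\beta$; see \cite[\S4.3]{BGV}. Freezing the other coefficients at $y$ also produces an error of this kind. Thus
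\begin{equation}\label{square}
 P^2=H+U,\qquad U=c_\delta(V)+\delta c_\delta(V'),
\end{equation}
where $V$ and $V'$ are even forms with tame coefficients and
\begin{gather*}
 H=-\sum_\alpha\pa_{v_\alpha}^2+(\teth_0+sA)_y^2,\\
 H+V=-\sum_\alpha\Bigl(\pa_{v_\alpha}+\frac14\sum_\beta\Omega_{\alpha\beta}v_\beta\Bigr)^2+\bbB^2_y .
\end{gather*}
The form $V$ has no component of degree zero, so $U$ is $\delta$ times a tame operator. Let $\phi=\phi_0(\delta v)$ be a cutoff supported in the chart, with $\phi_0=1$ near $0$. After cutting off $V'$, we may suppose that $U$ is defined on all of $\bbR^n\times Z_y$ and that \eqref{square} holds near the support of $\phi$.

Put $W=W_0+\dots+W_n$, where
\[
 W_k(t)=(-1)^k\int_{t_0+\dots+t_k=t}e^{-t_0H}Ue^{-t_1H}\cdots Ue^{-t_kH}\,dt_1\cdots dt_k
\]
and the $t_i$ are nonnegative. Then $(\pa_t+H+U)W=UW_n$, so Duhamel's formula gives
\begin{equation}\label{duhamel}
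 \phi W(t)-e^{-tP^2}\phi
 =\int_0^te^{-(t-t')P^2}\bigl(\phi UW_n(t')+[P^2,\phi]W(t')\bigr)\,dt'.
\end{equation}
The commutator is supported where $|v|$ is comparable to $1/\delta$, so it is $\delta^{n+1}$ times a tame operator. The right side of \eqref{duhamel} is therefore $\delta^{n+1}$ times a sum of integrals of products, each made of tame operators and of at most $n+2$ heat operators of total time $t$.

Apply such a product to a Dirac mass at a point of $\{0\}\times Z_y$. This mass lies in $(1+|v|^2)^{-l}H^{-m}$ for all $l\ge0$ and a fixed $m$. Each tame factor loses finitely many weights and derivatives. The operator $e^{-t_iH}$ is the product of the Euclidean heat operator with one on $Z_y$. It thus preserves these weighted spaces with norm polynomial in $1+t_i$, and it gains any number of derivatives at the cost of a power of $t_i+t_i^{-1}$. The factor $e^{-(t-t')P^2}$ comes last, so it needs no weights and is controlled by \eqref{sobolev}. In each product one of the times is at least $t/(n+2)$, and we use that factor to gain derivatives. By Sobolev embedding, the kernel of the product and its derivatives along the fibre are $O((t+t^{-1})^N)$ at $v=v'=0$. The same bound applies to the products in $W$.

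The volume form of $g_\delta$ is $\delta^{-n}$ times that of $g_1$. Writing $W(t;0,0)$ for the operator on $Z_y$ obtained by setting $v=v'=0$ in the kernel, we conclude that
\begin{equation}\label{trace}
 \Tr\bigl(c_\delta(F)e^{-tP^2}\bigr)
 =\delta^{-n}\int_Y\Tr_{Z_y}\bigl(c_\delta(F)W(t;0,0)\bigr)\,dy
 +O\bigl(\delta(t+t^{-1})^N\bigr).
\end{equation}
Now $c_\delta(a)c_\delta(b)$ differs from $c_\delta(ab)$ only by terms with a repeated index, which have an extra factor $\delta^2$. Also, since $V$ has positive degree, the Volterra series for $e^{-t(H+V)}$ stops at $k=n$. Hence
\[
 c_\delta(F)W(t;0,0)=c_\delta\bigl(Fe^{-t(H+V)}(0,0)+\delta E\bigr),
\]
where $E$ is an odd form whose kernel is $O((t+t^{-1})^N)$. If $a$ is an odd form and $\alpha\notin I$, then $c^\alpha$ anticommutes with $c^Ia_I$, which therefore has zero trace. So $\delta^{-n}\Tr c_\delta(a)$ is the top degree coefficient of $\tau(a)$. Finally, $\bbB_y^2$ commutes with the harmonic oscillator in $H+V$, and Mehler's formula \cite[\S4.2]{BGV} reads
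\[
 e^{-t(H+V)}(0,0)=(4\pi t)^{-n/2}j(t\Omega)\,e^{-t\bbB_y^2}.
\]
Substituting in \eqref{trace} proves the lemma.
\end{proof}

\begin{theorem}[Adiabatic limit]\label{limit}
We have
\[
 \lim_{\delta\to0^+}\frac{\teta(\delta)}2=\int_Y\hA(Y,h)\,\widehat\eta(\teth_0+A).
\]
\end{theorem}
\begin{proof}
\emph{Changing the contour.} Fix a small $\delta$. Consider the operators $\bbD=u(D_{\delta'}+K)$, with $u>0$, $0<\delta'\le\delta$ and $K$ in the real span of $A$ and $Q_\delta$. On this space of parameters, the one-form $\pi^{-1/2}\Tr(d\bbD\,e^{-\bbD^2})$ is closed, by Duhamel's formula and the cyclicity of the trace. Bismut and Freed \cite[Theorem~2.4]{BF} showed that, for fixed $\delta$,
\begin{equation}\label{BF}
 \Tr\bigl(D_\delta e^{-u^2D_\delta^2}\bigr)=O(u)\qquad\text{as }u\to0.
\end{equation}
Adding the smoothing operator $Q_\delta$ to $D_\delta$ changes this trace by a bounded amount. Thus $\teta(\delta)/2$ is the integral of the one-form along the ray $u(D_\delta+Q_\delta)$, $0<u<\infty$.

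Let $u_0>0$ be so small that $\chi=0$ on $[0,u_0]$. Replace the ray by the path
\[
 \bbD(u)=\begin{cases}uD_\delta,&u\le u_0,\\
 u\bigl(D_{\delta u_0/u}+\chi(u)A\bigr),&u\ge u_0.\end{cases}
\]
This does not change the integral. For small $u$, the segment joining the two paths contributes $O(u)$, because $Q_\delta$ is of trace class. For large $u$, join them by increasing $\delta'$ from $\delta u_0/u$ to $\delta$, and then moving $A$ linearly to $Q_\delta$. By Lemma~\ref{estimate}(iii), the spectrum of $\bbD$ on this arc avoids $(-\lambda u,\lambda u)$, for a fixed $\lambda>0$. By \eqref{sobolev} and the volume bound, the arc contributes at most a power of $u$ times $e^{-\lambda^2u^2}$.

For $u\ge u_0$, the product $u\delta'$ is constant along the new path. By \eqref{Ddelta}, the horizontal derivative therefore drops out of $\pa_u\bbD$, leaving
\[
 \pa_u\bbD=c_{\delta'}(F_u),\qquad F_u=\teth_0+\pa_u(u\chi)A-T,\qquad \delta'=\delta u_0/u .
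\]
We obtain
\begin{equation}\label{split}
 \frac{\teta(\delta)}2=S_\delta(u_0)+\int_{u_0}^\infty G(u,\delta u_0/u)\,du,
\end{equation}
where
\begin{align*}
 S_\delta(u_0)&=\frac1{\sqrt\pi}\int_0^{u_0}\Tr\bigl(D_\delta e^{-u^2D_\delta^2}\bigr)\,du,\\
 G(u,\delta')&=\frac1{\sqrt\pi}\Tr\bigl(c_{\delta'}(F_u)\,e^{-u^2(D_{\delta'}+\chi(u)A)^2}\bigr).
\end{align*}

\emph{The second term.} The substitution $e^\alpha\mapsto e^\alpha/u$ takes $u^2(\bbA+\chi A)^2$ to $\bbA_u^2$, $F_u$ to $\pa_u\bbA_u$, and $u^2\Omega$ to $\Omega$. It divides forms of top degree by $u^n$. So Lemma~\ref{fixedtime}, with $t=u^2$, gives an exponent $N$ such that
\begin{equation}\label{middle}
 |G(u,\delta')-\psi(u)|\le C\delta'(u+u^{-1})^N .
\end{equation}
For large $u$, the spectral gap gives as above
\begin{equation}\label{tail}
 |G(u,\delta')|\le C(\delta')^{-n}e^{-\lambda^2u^2}.
\end{equation}
Put $a=1/(N+2)$ and fix an integer $M>n/a$. Take $u_0=k\delta^a$ with $1\le k\le M$. On $[u_0,\delta^{-a}]$, the error in \eqref{middle} integrates to $O(\delta^{1-a(N+1)})=O(\delta^a)$. The integral of \eqref{tail} over $[\delta^{-a},\infty)$, with $\delta'=\delta u_0/u$, tends to zero. Since $\psi$ is integrable, \eqref{split} becomes
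\begin{equation}\label{samples}
 \frac{\teta(\delta)}2-\int_0^\infty\psi(u)\,du=S_\delta(k\delta^a)+o(1),\qquad k=1,\dots,M.
\end{equation}

\emph{Eliminating the first term.} The usual small time expansion of the heat kernel of $D_\delta^2$ and of its derivatives \cite[Chapter~2]{BGV} holds pointwise, with remainders uniform in $\delta$. Indeed, the parametrix involves only local bounds on the geometry, and its error is controlled by \eqref{sobolev}. Integrating over $\pa\tX$ costs a factor $\delta^{-n}$. By \eqref{BF}, the resulting expansion of $\Tr(D_\delta e^{-u^2D_\delta^2})$ has no negative powers of $u$. Hence
\[
 S_\delta(u)=p_\delta(u)+O(\delta^{-n}u^M),\qquad 0<u\le1,
\]
where $p_\delta$ is a polynomial of degree less than $M$ with $p_\delta(0)=0$. We need no bound on its coefficients. Since $aM>n$, we may replace $S_\delta$ by $p_\delta$ in \eqref{samples}.

The $M$-th finite difference of a polynomial of degree less than $M$ is zero. The weights $w_k=(-1)^{k-1}\binom Mk$ therefore satisfy
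\[
 \sum_{k=1}^Mw_k=1,\qquad \sum_{k=1}^Mw_k\,p_\delta(k\delta^a)=p_\delta(0)=0.
\]
Multiplying \eqref{samples} by $w_k$ and summing over $k$ gives $\teta(\delta)/2=\int_0^\infty\psi(u)\,du+o(1)$. By \eqref{etaform}, this is the theorem.
\end{proof}

\begin{remark}
Theorem~\ref{limit} is \cite[Theorem~8.7]{Rochon}, and for $A=0$ it is the theorem of Bismut and Cheeger. A reader who accepts the fibred boundary formula of \cite{AR}, as is done in \cite{Rochon}, can omit this section. Following the argument given there, one compares that formula with the conclusion of \S\ref{cyl} and Lemma~\ref{interior} on $\bbR\times\pa\tX$, with one fibred end and one fixed cylindrical end.
\end{remark}

\end{document}
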